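\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Half-factorial sets in finite abelian $p$-groups]{On Narkiewicz's Problem on Half-Factorial Sets in Finite Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1979, Narkiewicz asked for the maximal cardinality $\mu(G)$ of a half-factorial subset of a finite abelian group $G$. This constant governs the number of algebraic integers having only one factorization length. We determine $\mu(G)$ for almost all finite abelian $p$-groups. More precisely, we give an exact formula for every $p$-group $G=H\oplus C_{p^k}$, of arbitrary rank, with $p^k\ge\max\{p,2^{10}\}\mathsf D(H)$. For the noncyclic groups of this form we also prove Radziejewski's conjecture that $\psi_1(G)>0$. For an arbitrary $p$-group, the value $\mu^*(G)$ of our formula satisfies $\mu^*(G)\le\mu(G)\ll_\varepsilon\mu^*(G)^{1+\varepsilon}\log_p|G|$.
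\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}
Let $\mathcal O$ be the ring of integers of a number field, and let $G$ be its class group. If $|G|\ge3$, then few elements of $\mathcal O$ have only one factorization length. By a theorem of Geroldinger \cite{Ge90}, the number of non-associated elements with this property and with norm at most $x$ in absolute value is asymptotic to
\[
 Cx(\log x)^{-1+\mu(G)/|G|}(\log\log x)^{\psi_1(G)},
\]
where $C>0$. Here $\mu(G)$ is the largest cardinality of a half-factorial subset of $G$, and $\psi_1(G)$ is a nonnegative integer depending only on $G$. Definitions are given in Section \ref{s2}.

The problem of determining $\mu(G)$ was posed by Narkiewicz \cite{Na79}. The answer is classical for cyclic $p$-groups. For elementary $p$-groups it is due to Geroldinger and Kaczorowski \cite{GK92} and to Plagne and Schmid \cite{PS05a}, and cyclic groups are studied in \cite{PS05b}. Radziejewski and Schmid \cite{RS07} classified the weakly half-factorial sets and obtained $\mu(G)$ in further special cases. For the general theory see \cite{GG98,GHK}, and for a cardinality bound in infinite $p$-groups see \cite{Kim}. Concerning the second exponent, Radziejewski \cite{Ra05} conjectured that $\psi_1(G)>0$ whenever $|G|\ge3$. This was verified under additional assumptions on $G$ in \cite{RS05}.

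Throughout, $p$ is a prime and $G$ is a nontrivial finite abelian $p$-group, written as
\begin{equation}\label{eG}
 G=H\oplus\langle e\rangle,\qquad \ord(e)=p^k,\qquad
 H\cong C_{p^{k_1}}\oplus\cdots\oplus C_{p^{k_r}},
\end{equation}
where $r\ge0$ and $k\ge k_1\ge\cdots\ge k_r\ge1$. The Davenport constant of $H$ is $\mathsf D(H)=1+\sum_{t=1}^r(p^{k_t}-1)$. We define
\begin{equation}\label{eM}
 \mu^*(G)=\max\ \sum_{i=0}^k p^{\,|I_1\cap[1,i]|+\cdots+|I_r\cap[1,i]|},
\end{equation}
where the maximum is taken over all sets $I_1,\ldots,I_r\subset[1,k]$ with
\begin{equation}\label{eC}
 |I_t|\le k_t\ \text{ for all }t\in[1,r]\qquad\text{and}\qquad
 \sum_{t=1}^r\sum_{i\in I_t}\frac{p-1}{p^i}<1.
\end{equation}
Our main result places no restriction on the prime or on the rank.

\begin{theorem}\label{t1}
Let $G$ be as in \eqref{eG}. If $p^k\ge\max\{p,2^{10}\}\,\mathsf D(H)$, then $\mu(G)=\mu^*(G)$.
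\end{theorem}

For example, $\mu(C_2^5\oplus C_{2^k})=32k-58$ for all $k\ge13$. Here the maximum in \eqref{eM} is attained by $I_1=I_2=\{2\}$ and $I_3=I_4=I_5=\{3\}$. Theorem \ref{t1} answers Narkiewicz's question, and confirms Radziejewski's conjecture, for almost all $p$-groups.

\begin{corollary}\label{c1}
Every noncyclic group $G$ satisfying the hypothesis of Theorem \ref{t1} has $\psi_1(G)>0$. Among the isomorphism types of abelian groups of order $p^N$, the proportion of such groups tends to one as $N\to\infty$, uniformly in $p$.
\end{corollary}

Some hypothesis is needed in Theorem \ref{t1}. Indeed, $\mu^*(C_2^N)=3$ for $N\ge2$, whereas a basis together with $0$ is a half-factorial set with $N+1$ elements. Our second theorem bounds the possible discrepancy for all $p$-groups. The same example shows that the factor $N$ cannot be improved.

\begin{theorem}\label{t2}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every prime $p$ and every abelian group $G$ of order $p^N>1$,
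\[
 \mu^*(G)\le\mu(G)\le C_\varepsilon N\mu^*(G)^{1+\varepsilon}.
\]
\end{theorem}

Section \ref{s2} contains the notation and the known results that we use. In Section \ref{s3} we construct half-factorial sets with $\mu^*(G)$ elements from filtrations of $H$. In Section \ref{s4} we go in the opposite direction and attach a filtration to an arbitrary half-factorial set. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section \ref{s5}, and Theorem \ref{t2} in Section \ref{s6}. Section \ref{s7} describes what remains open.

\section{Background on zero-sum sequences and half-factorial sets}\label{s2}
Our notation follows \cite{GHK}, and $[a,b]$ denotes a discrete interval. Let $K$ be a finite abelian group and let $K_0\subset K$. A \emph{sequence} over $K_0$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(K_0)$. Its length, sum and cross number are
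\[
 |S|=\ell,\qquad \sigma(S)=g_1+\cdots+g_\ell,\qquad
 \mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\ord(g_i)}.
\]
We say that $S$ is \emph{zero-sum} if $\sigma(S)=0$, and \emph{zero-sum free} if no nonempty subsequence is zero-sum. An \emph{atom} is a minimal nonempty zero-sum sequence, and $\mathsf D(K)$ is the largest length of an atom over $K$. If $S$ is zero-sum free, then $(-\sigma(S))S$ is an atom. For a subgroup $L\subset K$, an \emph{atom modulo $L$} is a sequence whose image in $K/L$ is an atom.

The set $K_0$ is \emph{half-factorial} if, for each zero-sum sequence over $K_0$, all factorizations into atoms have the same length. The constant $\psi_1(K)$ is the largest length of a sequence $S$ with the following property. There is a half-factorial set $K_0$ with $|K_0|=\mu(K)$ and $S\in\mathcal F(K\setminus K_0)$ such that $S\mathcal F(K_0)$ contains zero-sum sequences, and each of them has only one factorization length.

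For $F\subset K$ and $c\ge1$, we write $F^{(c)}=F+\cdots+F$ for the $c$-fold sumset. For a subgroup $L$, we set $pL=\{px:x\in L\}$. We use the following known results.

\begin{lemma}\label{l1}
Let $K$ be a finite abelian group.
\begin{enumerate}
\item A set $K_0\subset K$ is half-factorial if and only if every atom over $K_0$ has cross number one.
\item For every subgroup $L\subset K$, we have $\mathsf D(K)\le[K:L]\mathsf D(L)$. Every element of maximal order generates a direct summand of $K$.
\item Let $K\cong\bigoplus_tC_{p^{\lambda_t}}$ with $\lambda_1\ge\lambda_2\ge\cdots\ge0$. Then $\mathsf D(K)=1+\sum_t(p^{\lambda_t}-1)$. A group $\bigoplus_tC_{p^{\kappa_t}}$ with $\kappa_1\ge\kappa_2\ge\cdots\ge0$ embeds in $K$ if and only if $\kappa_t\le\lambda_t$ for all $t$.
\item Let $F\subset K$ be nonempty, let $Q$ be the stabilizer of $F^{(c)}$, and suppose that $F$ meets exactly $\phi$ cosets of $Q$. Then $|F^{(c)}|\ge(c(\phi-1)+1)|Q|$.
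\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is due to Skula, \'Sliwa and Zaks; see \cite[Lemma 3.2]{GG98}. The formula for $\mathsf D(K)$ is Olson's theorem \cite{Ol69}, and Item 4 is Kneser's addition theorem. For these and the other standard facts, see \cite[Chapter 5 and Appendix A]{GHK}.
\end{proof}

\begin{lemma}\label{l2}
Let $L\subset L'=L+\langle x\rangle$ be subgroups of a finite abelian group, and let $U$ be an atom modulo $L'$. Let $a$ be the integer with $0\le a<[L':L]$ and $\sigma(U)+ax\in L$. Then $Ux^a$ is an atom modulo $L$.
\end{lemma}
\begin{proof}
Suppose that $\sigma(U')+bx\in L$, where $U'\mid U$ and $b\in[0,a]$. Reducing modulo $L'$, we see that $U'$ is empty or equal to $U$. In the first case $b=0$, and in the second case $b=a$.
\end{proof}

\section{Filtrations and a lower bound}\label{s3}
A \emph{filtration of length $k$} in a finite abelian $p$-group is a chain of subgroups
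\[
 H_\bullet:\quad 0=H_0\subset H_1\subset\cdots\subset H_k
 \qquad\text{with}\quad pH_i\subset H_{i-1}\ \text{ for all }i\in[1,k].
\]
The last term need not be the whole group. Note that $p^iH_i=0$. The \emph{weight} of the filtration is
\[
 \omega(H_\bullet)=\sum_{i=1}^k\frac{p-1}{p^i}\dim_{\mathbb F_p}(H_i/H_{i-1}).
\]

\begin{lemma}\label{l3}
Let $G$ be as in \eqref{eG}.
\begin{enumerate}
\item The number $\mu^*(G)$ is the maximum of $\sum_{i=0}^k|H_i|$ over all filtrations of length $k$ in $H$ with $\omega(H_\bullet)<1$.
\item For every filtration in $H$ and each of its terms $H_j$, we have $\omega(H_\bullet)\ge(\mathsf D(H_j)-1)/p^j$.
\item If $K\subset H$ is a subgroup and $\mathsf D(K)\le p^j\le p^k$, then $\mu^*(G)\ge(k-j+1)|K|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $H_i\cong\bigoplus_{t=1}^rC_{p^{\lambda_t(i)}}$ with $\lambda_1(i)\ge\cdots\ge\lambda_r(i)\ge0$. The inclusions $pH_i\subset H_{i-1}\subset H_i\subset H$ and Lemma \ref{l1}.3 give
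\[
 \lambda_t(i)-1\le\lambda_t(i-1)\le\lambda_t(i)\le k_t.
\]
Set $I_t=\{i:\lambda_t(i)>\lambda_t(i-1)\}$. Then $\lambda_t(i)=|I_t\cap[1,i]|$. Hence $\sum_i|H_i|$ is the sum in \eqref{eM}, and $\omega(H_\bullet)$ is the double sum in \eqref{eC}. Conversely, given sets $I_t$ with $|I_t|\le k_t$, take the subgroup of order $p^{|I_t\cap[1,i]|}$ in the $t$th cyclic factor of $H$, and let $H_i$ be the sum of these subgroups. This defines a filtration with the required orders and weight.

2. With the same notation and $\lambda=\lambda_t(j)$, we have
\[
 \sum_{i\in I_t}\frac{p-1}{p^i}\ge\sum_{i=j-\lambda+1}^j\frac{p-1}{p^i}=\frac{p^\lambda-1}{p^j}.
\]
Summing over $t$ gives the assertion.

3. Let $K\cong\bigoplus_tC_{p^{\lambda_t}}$ with $\lambda_t\le k_t$. Since $p^{\lambda_t}\le\mathsf D(K)$, we have $\lambda_t\le j$. Take $I_t=[j-\lambda_t+1,j]$. The double sum in \eqref{eC} equals $(\mathsf D(K)-1)/p^j<1$, and each summand in \eqref{eM} with $i\ge j$ equals $|K|$.
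\end{proof}

The next lemma is a weighted form of Olson's group algebra argument \cite{Ol69}, using a basis of the kind introduced by Jennings \cite{Je41}. A weighted form involving heights underlies the computation of the cross number of a $p$-group \cite[Section 5.5]{GHK}.

\begin{lemma}\label{l4}
Let $K_\bullet$ be a filtration in a finite abelian $p$-group $K$, and let $g_1\cdot\ldots\cdot g_\ell$ be zero-sum free with $g_t\in K_{i_t}$ for all $t$. Then $\sum_{t=1}^\ell p^{-i_t}\le\omega(K_\bullet)$.
\end{lemma}
\begin{proof}
For each $i\ge1$, choose elements of $K_i$ representing a basis of $K_i/K_{i-1}$. For every such element $b$, assign the level $i$ and the weight $p^{-i}$ to $y_b=X^b-1\in\mathbb F_p[K]$. The weight of a monomial in the $y_b$ is the sum of the weights of its factors. If $g\in K_i$, then $X^g-1$ is a polynomial without constant term in the $y_b$ of level at most $i$. Hence
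\[
 \Pi=\prod_{t=1}^\ell(1-X^{g_t})
\]
is a linear combination of monomials of weight at least $\alpha=\sum_tp^{-i_t}$.

If $y_b$ has level $i$, then $y_b^p=X^{pb}-1$ is a polynomial without constant term in variables of lower level. Each of its monomials has weight at least $p\cdot p^{-i}$. Using these relations level by level, starting from the top, we can write $\Pi$ as a linear combination of monomials of weight at least $\alpha$ in which all exponents are at most $p-1$. Such a monomial has weight at most $\omega(K_\bullet)$. Since the sequence is zero-sum free, the coefficient of $X^0$ in $\Pi$ is one. Thus $\Pi\ne0$, and so $\alpha\le\omega(K_\bullet)$.
\end{proof}

The sets constructed below are weakly half-factorial in the sense of \'Sliwa, which means that all their atoms have integral cross number; see \cite{RS07}. It therefore suffices to bound these cross numbers strictly below two.

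\begin{proposition}\label{p1}
Let $G$ be as in \eqref{eG}, let $H_\bullet$ be a filtration of length $k$ in $H$ with $\omega(H_\bullet)<1$, and set
\[
 G_0=\bigcup_{i=0}^k\,(p^{k-i}e+H_i).
\]
\begin{enumerate}
\item Every nonempty zero-sum free $T\in\mathcal F(G_0)$ with $\sigma(T)\in H$ has $\mathsf k(T)=1$.
\item The set $G_0$ is half-factorial and has $\sum_{i=0}^k|H_i|$ elements.
\end{enumerate}
In particular, $\mu(G)\ge\mu^*(G)$.
\end{proposition}
\begin{proof}
The elements of $p^{k-i}e+H_i$ have order $p^i$, so the union is disjoint. For $S\in\mathcal F(G_0)$, the component of $\sigma(S)$ in $\langle e\rangle$ is $(p^k\mathsf k(S))e$. Hence $\mathsf k(S)$ is an integer whenever $\sigma(S)\in H$.

Let $T\in\mathcal F(G_0)$ be zero-sum free, with all terms of order at most $p^j$. The subgroups $H_i\oplus\langle p^{k-i}e\rangle$, for $i\in[0,j]$, form a filtration of weight at most $\omega(H_\bullet)+1-p^{-j}$. Lemma \ref{l4} yields
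\begin{equation}\label{e1}
 \mathsf k(T)<2-p^{-j}.
\end{equation}
This proves Item 1. Now let $U$ be an atom over $G_0$, and let $g$ be a term of $U$ of maximal order $p^j$. Applying \eqref{e1} to $Ug^{-1}$ gives $\mathsf k(U)<2$. Thus $\mathsf k(U)=1$, and $G_0$ is half-factorial by Lemma \ref{l1}.1. The last assertion follows from Lemma \ref{l3}.1.
\end{proof}

\section{Admissible families and their filtrations}\label{s4}
Consider a chain of subsets
\[
 A_\bullet:\quad\{0\}=A_0\subset A_1\subset\cdots\subset A_k\subset H.
\]
Give the elements of $A_i\setminus A_{i-1}$ the weight $p^{-i}$, and extend the weight additively to sequences over $A_k\setminus\{0\}$. We call $A_\bullet$ an \emph{admissible family} of length $k$ if every atom over $A_k\setminus\{0\}$ has weight at most one. Initial segments of an admissible family are admissible.

\begin{lemma}\label{l5}
Let $G$ be as in \eqref{eG}. There is an admissible family of length $k$ in $H$ with $\mu(G)\le\sum_{i=0}^k|A_i|$.
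\end{lemma}
\begin{proof}
Let $G_0$ be half-factorial with $|G_0|=\mu(G)$, and let $g_0\in G_0$ have maximal order. By Items 2 and 3 of Lemma \ref{l1}, the group $\langle g_0\rangle$ is a direct summand of $\langle G_0\rangle$, and its complement embeds in $H$. Thus there is a homomorphism $\varphi\colon\langle G_0\rangle\to H$ with kernel $\langle g_0\rangle$. Set
\[
 A_i=\{0\}\cup\{\varphi(g):g\in G_0,\ \ord(g)\le p^i\}.
\]
Every element of $A_i\setminus A_{i-1}$ has a preimage of order $p^i$ in $G_0$. An atom over $A_k\setminus\{0\}$ of weight $w$ therefore lifts to a sequence $U\in\mathcal F(G_0)$ with $\mathsf k(U)=w$. By Lemma \ref{l2}, some $Ug_0^a$ is an atom, whence $w\le1$ by Lemma \ref{l1}.1. So $A_\bullet$ is admissible.

Suppose that $g,g'\in G_0$ have the same order and the same image. Write $g=g'+ag_0$ with $0\le a<\ord(g_0)$. The zero-sum sequence $g'g^{\ord(g)-1}g_0^a$ has cross number $1+a/\ord(g_0)$, which is an integer by Lemma \ref{l1}.1. Hence $g=g'$. Thus $G_0$ has at most $|A_i|$ elements of order $p^i$.
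\end{proof}

Let $A_\bullet$ be admissible. Considering the atom $x^{\ord(x)}$, we see that $p^ix=0$ for all $x\in A_i$. Therefore the recursion
\[
 H_k=\langle A_k\rangle,\qquad H_i=\langle A_i\rangle+pH_{i+1}\quad(0\le i<k)
\]
defines a filtration with $A_i\subset H_i$ for all $i$. We call it the \emph{hull} of $A_\bullet$ and denote its weight by $\omega(A_\bullet)$. The \emph{height} of $A_\bullet$ is the least $j$ with $H_j=H_k$. The hull may have weight one or more. The following lemma allows us to control that case.

\begin{lemma}\label{l6}
Let $A_\bullet$ be an admissible family of length $k$ and height $j$, and suppose that $K=\langle A_k\rangle\ne0$. Then there are a subgroup $K'\subset K$ of index $p$, a sequence $T$ over $A_k\setminus\{0\}$, and an integer $a\ge1$ with the following properties.
\begin{enumerate}
\item We have $A_{j-1}\subset K'$ and $A_j\not\subset K'$.
\item For every $x\in A_j\setminus K'$, the sequence $Tx^{p^a-1}$ is zero-sum free and has weight $\omega(A_\bullet)$.
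\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_\bullet$ be the hull, and set $V_i=H_i/H_{i-1}$ and $V=V_1\oplus\cdots\oplus V_j$. Multiplication by $p$ induces a nilpotent linear map $\pi$ on $V$ with $\pi V_1=0$ and $\pi V_i\subset V_{i-1}$ for $i\ge2$. For $i\in[1,j]$ and $y\in A_i\setminus A_{i-1}$, let $\bar y$ be the class of $y$ in $V_i$. Since $pK\subset H_{j-1}$, the recursion defining the hull shows that the vectors $\bar y$ with $y\in A_j\setminus A_{j-1}$ span $V_j$. It also shows that all the vectors $\bar y$ together generate $V$ as an $\mathbb F_p[\pi]$-module.

Choose a hyperplane $V'\subset V_j$ spanned by some of the vectors $\bar y$, and let $K'\subset K$ be its preimage. Then Item 1 holds. Let $y_1,\ldots,y_s$ be the nonzero elements of $A_j\cap K'$. Let $W_t$ be the submodule generated by $\bar y_1,\ldots,\bar y_t$, with $W_0=0$, and set
\[
 a_t=\dim W_t/W_{t-1},\qquad a=\dim V/W_s,\qquad T=\prod_{t=1}^sy_t^{p^{a_t}-1}.
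\]
We have $a\ge1$, because $W_s\subset V_1\oplus\cdots\oplus V_{j-1}\oplus V'$.

Let $x\in A_j\setminus K'$, and put $y_{s+1}=x$, $a_{s+1}=a$ and $W_{s+1}=V$. The submodule generated by $W_s$ and $\bar x$ contains $V_j$, hence all the generators of $V$. Thus, for every $t\in[1,s+1]$, the module $W_t/W_{t-1}$ is generated by $\bar y_t$ and has dimension $a_t$. It follows that
\begin{equation}\label{e2}
 \pi^l\bar y_t\qquad(t\in[1,s+1],\ 0\le l<a_t)
\end{equation}
is a basis of $V$. Each of these vectors lies in a single summand $V_i$.

Consider a nonempty subsequence of $Tx^{p^a-1}$. Expanding the multiplicities in base $p$, we write its sum as $\sum_t\sum_{l<a_t}d_{t,l}\,p^ly_t$, where the digits $d_{t,l}\in[0,p-1]$ are not all zero. Let $i$ be maximal such that $V_i$ contains a vector $\pi^l\bar y_t$ with $d_{t,l}\ne0$. Then the sum lies in $H_i$, and its class in $V_i$ is a nontrivial linear combination of the vectors \eqref{e2}. So the sum is nonzero, and $Tx^{p^a-1}$ is zero-sum free.

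Finally, if $y_t$ has weight $p^{-i}$, then $y_t^{p^{a_t}-1}$ has weight $\sum_{l<a_t}(p-1)p^{-(i-l)}$, and $\pi^l\bar y_t\in V_{i-l}$. The total weight is therefore $\sum_i(p-1)p^{-i}\dim V_i=\omega(A_\bullet)$.
\end{proof}

\begin{proposition}\label{p2}
Let $A_\bullet$, $j$, $K$ and $K'$ be as in Lemma \ref{l6}.
\begin{enumerate}
\item If $\omega(A_\bullet)\ge1$, then $|A_j\setminus K'|\le|K\setminus A_k|$.
\item If $A_k^{(c)}=K$, then $\omega(A_\bullet)+p^{-k}\le c$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x\in A_j\setminus K'$, set $S_x=Tx^{p^a-1}$ and $z_x=-\sigma(S_x)\in K\setminus\{0\}$.

1. If $z_x\in A_k$, then $z_xS_x$ is an atom of weight greater than one, which is impossible. So $z_x\in K\setminus A_k$. The map $x\mapsto z_x$ is injective, since $p\nmid p^a-1$.

2. Fix $x$, and choose a sequence $R$ over $A_k\setminus\{0\}$ with $\sigma(R)=z_x$ and $1\le|R|\le c$. Since $S_x$ is zero-sum free, a factorization of $RS_x$ has at most $|R|$ atoms. Hence $RS_x$ has weight at most $c$. On the other hand, its weight is at least $p^{-k}+\omega(A_\bullet)$.
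\end{proof}

\begin{lemma}\label{l7}
Every admissible family in $H$ satisfies $|A_i|\le2p^i|H|/\mathsf D(H)$ for all $i$.
\end{lemma}
\begin{proof}
Let $K=\langle A_i\rangle$. Since $\mathsf D(H)\le|H|$, we may assume that $K\ne0$. Set $c=\lfloor2|K|/|A_i|\rfloor$. Suppose that $A_i^{(c)}\ne K$. Then the stabilizer $Q$ of $A_i^{(c)}$ is a proper subgroup of $K$. As $0\in A_i$, the set $A_i$ meets $\phi\ge2$ cosets of $Q$, and Lemma \ref{l1}.4 gives
\[
 |A_i^{(c)}|\ge(c(\phi-1)+1)|Q|\ge\frac{c+1}2\phi|Q|\ge\frac{c+1}2|A_i|>|K|,
\]
a contradiction. So $A_i^{(c)}=K$. Applying Proposition \ref{p2}.2 to the family $(A_0,\ldots,A_i)$, and Lemma \ref{l3}.2 to its hull, we obtain $\mathsf D(K)\le cp^i$. Therefore
\[
 \mathsf D(H)\le[H:K]\mathsf D(K)\le\frac{2p^i|H|}{|A_i|}.\qedhere
\]
\end{proof}

\section{Proof of the exact formula}\label{s5}
If the hull of an admissible family is too heavy, we remove elements from its lower terms. Proposition \ref{p2}.1 bounds each loss by the number of elements missing from the top term. These losses are recovered when the upper terms are replaced by the whole group.

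\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p1} and Lemma \ref{l5}, it suffices to show that every admissible family of length $k$ in $H$ satisfies
\begin{equation}\label{e3}
 \sum_{i=0}^k|A_i|\le\mu^*(G).
\end{equation}
If $H=0$, both sides equal $k+1$. Suppose that $H\ne0$. Define $h\ge0$ by $p^h<\mathsf D(H)\le p^{h+1}$, and set $\ell=k-h+1$. The hypothesis gives $p^{\ell-1}>\max\{p,2^{10}\}$. Thus $\ell\ge3$ for every $p$, and $\ell\ge12,8,6,5$ for $p=2,3,5,7$, respectively. In all cases,
\begin{equation}\label{e4}
 \ell\ge\frac{2p(p+1)}{(p-1)^2}.
\end{equation}

We first observe that \eqref{e3} holds whenever
\begin{equation}\label{e5}
 \sum_{i=h}^k|A_i|\le\frac{p+1}{2p}\,\ell\,|H|.
\end{equation}
Indeed, Lemma \ref{l7} gives $\sum_{i<h}|A_i|\le2|H|/(p-1)$. So \eqref{e5}, \eqref{e4} and Lemma \ref{l3}.3, applied with $K=H$ and $j=h+1$, imply
\[
 \sum_{i=0}^k|A_i|\le\Big(\frac2{p-1}+\frac{p+1}{2p}\,\ell\Big)|H|\le(\ell-1)|H|\le\mu^*(G).
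\]

If $|A_k|\le|H|/2$, then \eqref{e5} holds. We may therefore assume that $|A_k|>|H|/2$, so that $A_k+A_k=H$. Consider any admissible family of length $k$ with last term $A_k$, and let $j$ be its height. By Proposition \ref{p2}.2 its hull has weight less than two, and by Lemma \ref{l3}.2 this weight is at least $(\mathsf D(H)-1)/p^j\ge p^{h-j}$. Hence $j\ge h$.

Set $z=|H\setminus A_k|$ and $u=h+\lfloor\ell/2\rfloor\le k$. Starting with $A_\bullet$, we repeat the following operation as long as the current family has height $j<u$ and a hull of weight at least one: choose $K'$ as in Lemma \ref{l6}, and replace the $j$th term by its intersection with $K'$.

The result is still a chain, by Lemma \ref{l6}.1. Its last term is unchanged and no weight increases, so it is admissible. By Proposition \ref{p2}.1, the operation removes at most $z$ elements. Since $pH\subset K'$, the $j$th term of the new hull lies in $K'$, so the height increases strictly. Hence the process stops after at most $u-h$ operations. Let $A'_\bullet$ be the final family, with height $j$ and hull $H_\bullet$. Then
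\begin{equation}\label{e6}
 \sum_{i=0}^k|A_i|\le\sum_{i=0}^k|A'_i|+(u-h)z\qquad\text{and}\qquad A'_u=A_u.
\end{equation}
We distinguish two cases.

\smallskip\noindent
\emph{Case 1: $j\le u$ and $\omega(H_\bullet)<1$.}
For $i\in[u,k]$, we have $H_i=H$ and hence $|A'_i|\le|H_i|-z$. There are $\lceil\ell/2\rceil\ge u-h$ such indices. Thus \eqref{e6} and Lemma \ref{l3}.1 give
\[
 \sum_{i=0}^k|A_i|\le\sum_{i=0}^k|H_i|\le\mu^*(G).
\]

\smallskip\noindent
\emph{Case 2: $j>u$, or $j=u$ and $\omega(H_\bullet)\ge1$.}
If $j>u$, then $A_u$ lies in the proper subgroup $H_u$. If $j=u$, then Proposition \ref{p2}.1 shows that all but at most $z$ elements of $A_u$ lie in a proper subgroup. In either case, $|A_u|\le|H|/p+z$. For $i\in[h,k]$, one of the indices $i$ and $h+k-i$ is at most $u$. Therefore
\[
 |A_i|+|A_{h+k-i}|\le|A_u|+|A_k|\le\Big(1+\frac1p\Big)|H|.
\]
Summing over $i\in[h,k]$ gives \eqref{e5}, and hence \eqref{e3}.
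\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Choose a filtration $H_\bullet$ attaining the maximum in Lemma \ref{l3}.1, and let $G_0$ be the set from Proposition \ref{p1}. Then $|G_0|=\mu(G)$ by Theorem \ref{t1}. Since $H\ne0$, the choice $I_1=\{1\}$, with all other $I_t$ empty, shows that $\mu^*(G)>k+1$. Thus there is a nonzero $g\in H_k$, and $g\in\langle G_0\rangle\setminus G_0$. In particular, there are zero-sum sequences $gS$ with $S\in\mathcal F(G_0)$.

A factorization of such a sequence consists of one atom $gT$ and of atoms over $G_0$. By Proposition \ref{p1}, the sequence $T$ and the latter atoms all have cross number one. So every factorization of $gS$ has length $\mathsf k(S)$, and $\psi_1(G)\ge1$.

Now let $|G|=p^N$ and $b=10+\lceil\log_2N\rceil$. If $G$ is noncyclic and $k-k_1\ge b$, then
\[
 p^k\ge p^{10}Np^{k_1}\ge\max\{p,2^{10}\}\mathsf D(H).
\]
Let $P$ denote the partition function. For $N>b$, subtracting $b$ from the largest part shows that exactly $P(N-b)$ partitions of $N$ have largest part exceeding the second part (taken to be zero if absent) by at least $b$. Only one of them corresponds to a cyclic group. Since $b=o(\sqrt N)$, the Hardy--Ramanujan formula $P(N)\sim\exp(\pi\sqrt{2N/3})/(4\sqrt3N)$ gives $(P(N-b)-1)/P(N)\to1$.
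\end{proof}

\section{An upper bound for all $p$-groups}\label{s6}
We show that a set without long atoms cannot be much larger than a subgroup without long atoms. Let $\mathsf t(H)$ be the number of isomorphism types of subgroups of $H$. For $n\ge1$, set
\[
 \nu(H,n)=\max\{|K|:K\subset H\text{ is a subgroup with }\mathsf D(K)\le n\}.
\]

Let $A\subset H\setminus\{0\}$. A \emph{tower} in $A$ consists of sets $A\supset B_1\supset\cdots\supset B_s$ and elements $x_j\in B_j$ such that, with $L_0=0$ and $L_j=\langle x_1,\ldots,x_j\rangle$, the following conditions hold for all $j\in[1,s]$:
\begin{itemize}
\item $B_j\cap L_{j-1}=\emptyset$;
\item no coset of $L_{j-1}$ contains more elements of $B_j$ than $x_j+L_{j-1}$.
\end{itemize}
We call the numbers $m_j=[L_j:L_{j-1}]\ge p$ the \emph{indices} of the tower, and $B_s\cap L_s$ its \emph{top}.

\begin{lemma}\label{l8}
Suppose that all atoms over $A$ have length at most $n$. Let $E$ be the top of a tower in $A$ with indices $m_1,\ldots,m_s$.
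\begin{enumerate}
\item We have $|E|\le p^{\lfloor(n-1)/(p-1)\rfloor}$.
\item If $m_1\ge\cdots\ge m_s$, then $|E|\le2\nu(C_{m_1}\oplus\cdots\oplus C_{m_s},n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=s,s-1,\ldots,1$, we construct integers $f_j\in[1,m_j]$ and $a_j\ge0$, a sequence $U_j$ over $A$, and a coset $Y_j$ of $L_{j-1}$ meeting $B_j$. The sequence $U_j$ will be an atom modulo $L_{j-1}$ of length $a_j+\cdots+a_s$. Some of its terms, all lying in $Y_j$, will be marked, and we shall have
\begin{equation}\label{e7}
 |E|\le f_j\cdots f_s\,|B_j\cap Y_j|.
\end{equation}
We start with $f_s=a_s=m_s$, $U_s=x_s^{m_s}$ and $Y_s=x_s+L_{s-1}$, and we mark all terms of $U_s$.

Let $j<s$, and suppose that $U_{j+1}$ has $c$ marked terms. Let $f_j$ be the number of cosets of $L_{j-1}$ meeting $B_j\cap Y_{j+1}$. Replace the marked terms by arbitrary elements of $B_j\cap Y_{j+1}$. The resulting sequence $U$ is still an atom modulo $L_j$. By Lemma \ref{l2}, there is a unique $a\in[0,m_j-1]$ such that $Ux_j^a$ is an atom modulo $L_{j-1}$. As the replacements vary, the residue of $a$ runs through a translate of $F^{(c)}$, for a set $F\subset\mathbb Z/m_j\mathbb Z$ with $|F|=f_j$. Choose the replacements so that $a$ is maximal, and set $a_j=a$ and $U_j=Ux_j^a$.

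If $f_j=1$, let $Y_j$ be the unique coset of $L_{j-1}$ meeting $B_j\cap Y_{j+1}$, and keep the $c$ replaced terms as the marked ones. If $f_j\ge2$, set $Y_j=x_j+L_{j-1}$ and mark only the $a_j$ new copies of $x_j$. In both cases $|B_{j+1}\cap Y_{j+1}|\le f_j|B_j\cap Y_j|$, so \eqref{e7} holds. At the end, $U_1$ is an atom and $|Y_1|=1$. Hence
\begin{equation}\label{e8}
 |E|\le f_1\cdots f_s\qquad\text{and}\qquad a_1+\cdots+a_s\le n.
\end{equation}

Let $q_j\le m_j$ be the least power of $p$ with $q_j\ge f_j$. Note that $a_s=q_s$. Consider a step $j<s$ with $f_j\ge2$ and $c\ge1$, and let $Q$ be the stabilizer of $F^{(c)}$. If $|Q|\ge q_j$, then the possible residues of $a$ include a coset of $Q$, and so
\begin{equation}\label{e9}
 a_j\ge m_j(1-1/q_j)\ge q_j-1.
\end{equation}
Otherwise $|Q|$ divides $q_j/p$. If $F$ meets $\phi$ cosets of $Q$, then $\phi|Q|\ge f_j>q_j/p$, and Lemma \ref{l1}.4 gives $a_j\ge|F^{(c)}|-1\ge c(\phi-1)|Q|$. Thus
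\begin{equation}\label{e10}
 a_j\ge cq_j/p,\qquad\text{and}\qquad a_j\ge2cq_j/p\quad\text{if }f_j>2q_j/p.
\end{equation}
We begin with at least $p$ marked terms. By \eqref{e9}, \eqref{e10} and downward induction, there are always at least $p-1$ marked terms, and
\begin{equation}\label{e11}
 a_j\ge(p-1)q_j/p\qquad\text{whenever }f_j\ge2.
\end{equation}

1. By \eqref{e11}, we have $a_j\ge(p-1)\log_pq_j$ for all $j<s$. Also $a_s-1\ge(p-1)\log_pq_s$. The assertion now follows from \eqref{e8}.

2. Call $j$ \emph{exceptional} if $a_j<q_j-1$. At an exceptional step we are in the situation of \eqref{e10}, and necessarily $c=p-1$, $q_j\ge p^2$ and $f_j\le2q_j/p$. After such a step there are $a_j\ge p$ marked terms, by \eqref{e11}, and $m_i\ge p^2$ for all $i<j$. Now \eqref{e9} and \eqref{e10} show that the number of marked terms remains at least $p$ in all later steps. So at most one index is exceptional.

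Put $q'_j=q_j/p$ if $j$ is exceptional, and $q'_j=q_j$ otherwise. Then \eqref{e8} and \eqref{e11} give $|E|\le2\prod_jq'_j$ and $1+\sum_j(q'_j-1)\le n$. Since $q'_j\mid m_j$, the assertion follows from Lemma \ref{l1}.3.
\end{proof}

\begin{proposition}\label{p3}
Let $A\subset H\setminus\{0\}$, and suppose that all atoms over $A$ have length at most $n$. Then
\[
 |A|\le p^{\lfloor(n-1)/(p-1)\rfloor}\log_p|H|\qquad\text{and}\qquad
 |A|\le2(\mathsf t(H)-1)\,\nu(H,n).
\]
\end{proposition}
\begin{proof}
For the first bound, take $B_j=A\setminus L_{j-1}$ and choose $x_j$ in a coset of $L_{j-1}$ containing the most elements of $B_j$. Continue until $A\subset L_j$. This takes at most $\log_p|H|$ steps. The initial segments are towers whose tops partition $A$, so Lemma \ref{l8}.1 applies.

For the second bound we branch according to orders. Suppose that $B_1,\ldots,B_{j-1}$ and $x_1,\ldots,x_{j-1}$ have been chosen, where $B_0=A$. Partition $B_{j-1}\setminus L_{j-1}$ according to the order of its elements modulo $L_{j-1}$. For each nonempty part, extend the tower by taking this part as $B_j$ and making one permissible choice of $x_j$. The tops of all the towers so obtained partition $A$. In each of them, every element of $B_j$ has order $m_j$ modulo $L_{j-1}$. Hence $m_1\ge\cdots\ge m_s$, and distinct towers have distinct sequences of indices.

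The group $Q_j=(\langle B_j\rangle+L_{j-1})/L_{j-1}$ has exponent $m_j$, so the class of $x_j$ generates a direct summand of it. For $j<s$, the quotient by this summand contains $Q_{j+1}$. By induction, $C_{m_1}\oplus\cdots\oplus C_{m_s}$ embeds in $H$. Thus there are at most $\mathsf t(H)-1$ towers, and each top has at most $2\nu(H,n)$ elements by Lemma \ref{l8}.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The lower bound is contained in Proposition \ref{p1}. Let $A_\bullet$ be as in Lemma \ref{l5}. If $H=0$, then $\mu(G)\le k+1=\mu^*(G)$, so we assume that $r\ge1$. By admissibility, atoms over $A_i\setminus\{0\}$ have length at most $p^i$. Write $\nu(H,p^k)=p^s$ and $b_i=(p^i-1)/(p-1)$. Lemma \ref{l3}.3 gives $p^s\le\mu^*(G)$.

Suppose first that $r\ge b_k$. Since $\mathsf D(C_p^{b_k})=p^k$, we have $s\ge b_k$. The first bound of Proposition \ref{p3} yields
\[
 \mu(G)\le\sum_{i=0}^k\big(1+(N-k)p^{b_i}\big)\le2Np^{b_k}\le2N\mu^*(G).
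\]

Suppose now that $r<b_k$. Then $\mathsf D(C_p^r)\le p^k$, so $r\le s$. Let $d=\lceil\log_pr\rceil\le k$. The subgroup $p^dH$ has rank at most $p^d$ and exponent at most $p^{k-d}$, whence $\mathsf D(p^dH)\le p^k$ and $|p^dH|\le p^s$. It follows that
\[
 \log_p|H|\le s+rd\le s(2+\log_2s).
\]
Since $\mathsf t(H)\le\sum_{i\le\log_p|H|}P(i)$, the Hardy--Ramanujan formula gives $\log\mathsf t(H)=O(\sqrt{s\log(2s)})$, with an absolute implied constant. Thus $\mathsf t(H)\le C'_\varepsilon2^{\varepsilon s}\le C'_\varepsilon\mu^*(G)^\varepsilon$, where $C'_\varepsilon$ depends only on $\varepsilon$. The second bound of Proposition \ref{p3} now yields
\[
 \mu(G)\le(k+1)|A_k|\le2(k+1)\mathsf t(H)p^s\le4C'_\varepsilon N\mu^*(G)^{1+\varepsilon}.\qedhere
\]
\end{proof}

\section{Concluding remarks and further problems}\label{s7}
We have solved Narkiewicz's problem for almost all $p$-groups, but not for all of them, and our arguments do not cover groups whose order has several prime divisors. The same limitations apply to Radziejewski's conjecture. We single out two questions.

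\medskip\noindent\textbf{1. The range of the exact formula.}
By Proposition \ref{p1}, the coset $e+H$ is half-factorial as soon as $\mathsf D(H)\le p^k$, that is, $\mathsf D(G)\le2\exp(G)-1$. The hypothesis of Theorem \ref{t1} is stronger by the factor $\max\{p,2^{10}\}$. Does $\mu(G)=\mu^*(G)$ hold for every $p$-group with $\mathsf D(G)\le2\exp(G)-1$?

\medskip\noindent\textbf{2. Homocyclic groups of large rank.}
Let $b=(p^k-1)/(p-1)$. A union of half-factorial sets lying in independent summands is half-factorial. Together with the first case in the proof of Theorem \ref{t2}, this gives
\[
 \Big\lfloor\frac m{b+1}\Big\rfloor p^b\le\mu(C_{p^k}^m)\le2km\,p^b\qquad\text{for all }m>b.
\]
What is the exact value of $\mu(C_{p^k}^m)$ for $k\ge2$ and large $m$?

\end{document}
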